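\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tens}{\otimes}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\parskip 4pt
\parindent 8pt

\title{Cluster decomposition for $\kappa$-Poincar\'e symmetry\\ and uniqueness of the 2+1 quantum double model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which bicrossproduct quantum Poincar\'e groups admit interactions obeying cluster decomposition. We allow arbitrary covariant unitary operators to reorder neighbouring particles, and ask only that the probability of a two-body reaction should not depend on whether a distant third particle is listed first or last. For a nonzero short-range reaction between massive particles of any spins, we prove that this is impossible for the standard timelike $\kappa$-Poincar\'e group in every dimension $d\ge3$, and for the spacelike one in every dimension $d\ge4$. The only curved momentum space that survives is the group manifold of 2+1 gravity. There, order independence of invariant masses forces the exchange operator, up to phase, to be the braiding of the quantum double or its inverse. All results are exact in $\kappa$.
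\end{abstract}

\section{Introduction and Motivation}

We prove a no-go theorem for scattering with $\kappa$-Poincar\'e symmetry\cite{Luk,MaRue}, with 2+1 gravity as the only exception among curved momentum spaces. Our starting point is the result of Majid and Osei\cite{MO} that the three-dimensional bicrossproduct model is a twist of the quantum double and so inherits a universal R-matrix; see also \cite{BHH}. An R-matrix matters physically because momenta in these models add noncommutatively. To write down a multiparticle state one has to list the particles in some order, and a braiding ensures that a reaction between two of them does not depend on where the others appear in the list. Without it one faces the `spectator problem', a long-standing difficulty of deformed special relativity\cite{GL,CCRR}. The natural question is whether the 3+1 model, on which the proposed phenomenology is based, has any substitute for the R-matrix good enough to allow interactions.

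It is known that the 3+1 model is not quasitriangular as a formal Hopf algebra unless the deformation is lightlike; see \cite{YZ3,LM,HM} for this and its effect on multilocal fields. The work closest to ours is that of Young and Zegers. They found covariant two-particle exchange maps for scalars\cite{YZ1}, and observed that these do not combine into an action of $S_3$, exactly in 1+1 dimensions and at order $\kappa^{-2}$ in 3+1 dimensions\cite{YZ2}. Arzano and Kowalski-Glikman\cite{AK} proposed instead an exchange which moves the particles off their mass shells. These results leave the physical question open, because a theory needs much less than a braiding. Its exchange operators need only be compatible with its own S-matrix, and only when the spectator is far away. They need not satisfy the braid relation, send momentum eigenstates to momentum eigenstates, or have an expansion in $1/\kappa$. Each of them therefore contains an arbitrary unitary matrix for every energy and every partial wave.

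Our main result, Theorem~\ref{main}, is that this freedom does not help. The proof rests on one identity. Suppose that a spectator of mass $\mu$, at rest relative to a reacting pair, is moved from the front of the list to the back. If the pair keeps its invariant mass, then the directions $n,n'$ of its relative momentum before and after must satisfy
\[ n\cdot n'=\cosh(\mu/\kappa)\qquad\text{or}\qquad n\cdot n'=\cos(\mu/\kappa) \]
for the timelike and the spacelike deformation respectively. The first equation has no solution. The second describes a deflection through a fixed angle at arbitrarily large distance. In two space dimensions this is what a conical singularity does. In three or more we show that it would focus a whole cone of directions to a point, which finitely many partial waves cannot do.

The theorem assumes that the order of the particles is a convention which can be changed by exchanging neighbours. It does not cover theories in which the order is physical and crossings are forbidden\cite{GH}, in which exchanging two particles also acts on the others\cite{YZ2}, or in which the coproduct no longer describes separated systems\cite{CCRR}. It shows that some such departure is unavoidable. It is also a statement about exact consistency, and does not exclude using the model to first order in $1/\kappa$.

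Section~2 describes multiparticle states by geodesic chains in momentum space, formulates the spectator property and verifies it for the quantum double. Section~3 proves the identity above, and deduces both the timelike case and the uniqueness of the 2+1 R-matrix. Section~4 treats the spacelike case by a semiclassical limit and collects the results.

\section{Multiparticle states and exchange operators}

Throughout, $d\ge3$ is the dimension of spacetime, metrics have signature $(-,+,\dots,+)$ and we use units in which $\kappa=1$.

\subsection{Bicrossproducts and geodesic chains}

(i) A bicrossproduct quantum Poincar\'e group\cite{Ma:book} arises from a group $G$ which factorises locally into the Lorentz group $H$ and a momentum group $P$. Here $H$ acts by the vector representation on the tangent space of $X=G/H$ at the origin $o$. Hence $X$ has an invariant Lorentzian metric of constant curvature $\sigma$. The timelike, lightlike and spacelike $\kappa$-Poincar\'e groups have $\sigma=1,0,-1$ respectively\cite{BDKN}. We take $X$ complete and simply connected, and $G$ the universal cover of the identity component of its isometry group. We put $M_\infty=\pi$ if $\sigma=-1$ and $M_\infty=\infty$ otherwise.

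For $\sigma=\pm1$, the space $X$ is the universal cover of the quadric $\ip xx=\sigma$ in $\R o\oplus\R^{1,d-1}$, where $\ip oo=\sigma$ and $\R^{1,d-1}=\R e_0\oplus\R^{d-1}$. We use these linear coordinates on $X$. The {\em time axis} is the geodesic
\[ \gamma(t)=\cosh t\; o+\sinh t\; e_0\quad(\sigma=1),\qquad \gamma(t)=\cos t\; o+\sin t\; e_0\quad(\sigma=-1), \]
and $\co$ denotes $\cosh$ or $\cos$ accordingly. For $0<m<M_\infty$ we write $x\step m x'$ if a future-directed timelike geodesic of length $m$ runs from $x$ to $x'$. Then $\ip x{x'}=\sigma\co m$. The group $G$ is transitive on such pairs. The stabiliser $\Gamma$ of $(o,\gamma(m))$ is a connected cover of $SO(d-1)$, and is compact if $d\ge4$.

We use two elementary facts about these spaces.
\begin{itemize}
\item[(G1)] For $M<M_\infty$ the causal diamond between $o$ and $\gamma(M)$ is compact. If $x\step m x'\step{m'}x''$ in this diamond then $x\step s x''$ with $s\ge m+m'$, and equality holds only if the three points lie on one geodesic.
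\item[(G2)] If $x\step s x''$ and $s>m+m'$, then the points $x'$ with $x\step m x'\step{m'}x''$ form a round $(d-2)$-sphere of positive radius. For $\sigma=\pm1$ it is centred in $\mathrm{span}(x,x'')$ and parallel to the Euclidean space $\mathrm{span}(x,x'')^\perp$.
\end{itemize}

(ii) A {\em particle} $a$ is specified by a mass $m_a\in(0,M_\infty)$ and a finite-dimensional unitary representation of $\Gamma$, its spin. The spin defines a $G$-homogeneous Hermitian bundle $E_a$ over the pairs $x\step{m_a}x'$. We let $\CH_{a_1\cdots a_l}$ be the space of $L^2$ sections of $E_{a_1}\tens\cdots\tens E_{a_l}$ over the chains
\[ o=x_0\step{m_{a_1}}x_1\step{m_{a_2}}\cdots\step{m_{a_l}}x_l, \]
with the invariant measure on each mass shell. We call $x_l$ the {\em total momentum}. We keep only those chains for which $o\step M x_l$ with $M<M_\infty$, which is no restriction unless $\sigma=-1$, and call $M$ the {\em total mass}. The group $H$ acts by moving chains, and functions on $X$ act by multiplication through $x_l$.

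This is the tensor product of one-particle representations given by the bicrossproduct coproduct. Indeed, on the open orbit of $P$ write $x_i=p_1\cdots p_i\,o$ and trivialise the bundles using $P$. Then the total momentum is the product of the $p_i$. If $hp=(h\triangleright p)(h\triangleleft p)$ is the matched pair factorisation, then $h\in H$ acts by
\[ (p_1,p_2,\dots)\mapsto(h\triangleright p_1,\ (h\triangleleft p_1)\triangleright p_2,\ \dots). \]
For the Majid--Ruegg model the orbit of $P$ is the expanding half of de Sitter space and contains all chains. In the other cases the chains extend this locally defined action to a global one, and we take them as the definition of the model. This description is a continuous form of the double coset picture of bicrossproducts of finite groups\cite{Sch}.

(iii) A bounded operator between such spaces is {\em covariant} if it commutes with $H$ and with functions of the total momentum. A covariant operator $A$ between two-particle spaces decomposes over the total momentum, so it is a measurable family $A(s)$ indexed by the total mass $s$. Each $A(s)$ is a $\Gamma$-intertwiner between spaces of sections over the spheres in (G2) with endpoints $o,\gamma(s)$. The isotypic components under $\Gamma$ are the {\em partial waves}, and we write $\Pi_J$ for the projection onto the one of type $J$. Each partial wave is a finite-dimensional space of smooth sections, of dimension independent of $s$.

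Transporting $A(s)$ by $G$, we can apply it at any interior vertex of a longer chain, keeping the other vertices fixed. On three-particle spaces this gives $A\tens1$ and $1\tens A$.

\subsection{The spectator property}\label{secspec}

(i) Fix particles $a,b$ and a spectator $c$ of mass $\mu$, not necessarily of different species. By {\em exchange operators} we mean any covariant unitaries
\[ U:\CH_{ca}\to\CH_{ac},\qquad V:\CH_{cb}\to\CH_{bc}. \]
They define $W=(1\tens V)(U\tens1):\CH_{cab}\to\CH_{abc}$. We name the vertices in the three orderings as follows:
\begin{equation}\label{chains}
\begin{aligned}
cab:&\quad o\step{\ \mu\ }w\step{m_a}z\step{m_b}p,\\
acb:&\quad o\step{m_a}y\step{\ \mu\ }z\step{m_b}p,\\
abc:&\quad o\step{m_a}y\step{m_b}w'\step{\ \mu\ }p.
\end{aligned}
\end{equation}
Thus $U\tens1$ commutes with functions of $(z,p)$, and $1\tens V$ with functions of $(y,p)$. The {\em pair mass} $s$ is the distance from $w$ to $p$ in the first line and from $o$ to $w'$ in the third. By (G1), $s\le M-\mu$.

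(ii) A reaction between $a$ and $b$ is represented by a positive covariant operator $K$ on $\CH_{ab}$. One should think of $K=A^*A$, where $A$ is the transition amplitude into some channel, so that the expectation of $K$ is the probability of the reaction. Put
\[ \lambda(t)=\esssup_{s\le t}\|K(s)\|. \]
We use the following conditions.
\begin{itemize}
\item[(K1)] The function $\lambda$ is not constant on the interval $(m_a+m_b,\ M_\infty-\mu)$.
\item[(K2)] For each $t<M_\infty$, we have $\esssup_{s\le t}\|K(s)\Pi_J\|\to0$ as $J\to\infty$.
\end{itemize}
Condition (K1) holds if the reaction occurs at all below $M_\infty-\mu$ and its probability tends to zero as $s\to m_a+m_b$. This includes every channel with a higher threshold, and elastic scattering with the usual threshold behaviour. Condition (K2) says that the reaction dies out at large impact parameter. We assume no continuity or analyticity in $s$.

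(iii) The component of $w$ in $\R^{1,d-1}$ is the momentum of the spectator in the classical basis, on which $H$ acts linearly. Translation of the spectator by $\xi\in\R^{1,d-1}$ is therefore the operator $T(\xi)$ on $\CH_{cab}$ of multiplication by $e^{\imath\ip\xi w}$. For $\Psi\in\CH_{cab}$ let
\[ D(\Psi)=\ip\Psi{(1\tens K)\Psi}-\ip{W\Psi}{(K\tens1)W\Psi} \]
be the difference between the reaction probabilities computed with the spectator first and last. We say that $U,V$ have the {\em spectator property} for $K$ if
\begin{equation}\label{spec}
\lim_{r\to\infty}D\big(T(r\xi)\Psi\big)=0\qquad\text{for every $\Psi$ and almost every $\xi$.}
\end{equation}
This is a weak consequence of cluster decomposition\cite{WC}, as we spell out in Corollary~\ref{corS}. It makes no reference to the phases of amplitudes.

\subsection{The quantum double braiding}

Suppose that $\sigma=0$, or that $\sigma=-1$ and $d=3$. Then $X$ is a group with identity $o$ and a bi-invariant metric, namely $\R^{1,d-1}$ or the universal cover of $SL_2(\R)$. In the second case $G=X\times X$. In both cases left and right translations belong to $G$ and so act on the spin bundles.

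Given $x\step\mu w\step{m_a}z$, put $y=zw^{-1}x$. Right translation by $w^{-1}x$ takes $(w,z)$ to $(x,y)$, and left translation by $zw^{-1}$ takes $(x,w)$ to $(y,z)$. We use these translations to carry the two spins. On the momenta $u=x^{-1}w$ and $v=w^{-1}z$ the map is
\[ (u,v)\mapsto(uvu^{-1},u). \]
It preserves the measure and commutes with $G$, so it defines a covariant unitary $\CR_+$. Interchanging left and right gives another, $\CR_-$, with $y=xw^{-1}z$. For $\sigma=0$ both are the ordinary flip. For $\sigma=-1$ they are the braiding of the Lorentz double\cite{BMS} and the inverse braiding, and the next lemma is their well-known naturality.

\begin{lemma}\label{exist} In these two cases, $U=\CR_+$ and $V=\CR_+$ give $W(1\tens K)=(K\tens1)W$ for every covariant $K$.
\end{lemma}
{\bf Proof} In (\ref{chains}) the first exchange right-translates the segment of $a$ by $w^{-1}$. The second right-translates the segment of $b$ by $z^{-1}y=w^{-1}$. The segment of $c$ is left-translated in total by $pz^{-1}zw^{-1}=pw^{-1}$. Thus, for fixed $(w,p)$, the operator $W$ moves all configurations of the pair by a single element of $G$, and acts on the spin of $c$ independently of $z$. Such a map intertwines $K$. $\square$

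The chain spaces do not involve the choice of $P$. For $\sigma=-1$ and $d=3$, the subgroup $X\times1$ gives the quantum double. The subgroup of pairs of upper and lower triangular matrices with mutually inverse positive diagonals gives the spacelike bicrossproduct. Passing from one to the other is a Lorentzian counterpart of the twist in \cite{MO}.

\section{Computations at threshold}

From now on $\sigma=\pm1$. We write $\Sigma$ for the unit sphere in $\R^{d-1}$ and $dn$ for its normalised measure.

\subsection{Threshold chains}

Fix $s>m_a+m_b$ with $s+\mu<M_\infty$. A chain of type $cab$ or $abc$ with pair mass $s$ and $p=\gamma(s+\mu)$ will be called a {\em threshold chain}. By (G1) it has $w=\gamma(\mu)$ or $w'=\gamma(s)$ respectively, so the spectator is at rest relative to the pair.

\begin{lemma}\label{geom} There are $z_0,y_0\in\mathrm{span}(o,e_0)$ and $\rho>0$ such that the vertices $z$ and $y$ of threshold chains range over the spheres
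\[ Z=\{z_0+\rho n:\ n\in\Sigma\},\qquad Y=\{y_0+\rho n':\ n'\in\Sigma\}. \]
For points of these spheres,
\begin{equation}\label{angle}
\ip yz-\sigma\co\mu=\rho^2\,(n\cdot n'-\co\mu).
\end{equation}
In particular, $y\step\mu z$ implies $n\cdot n'=\co\mu$.
\end{lemma}
{\bf Proof} Both sets are spheres by (G2). Let $g$ be the isometry which fixes $\R^{d-1}$ and satisfies $g\gamma(t)=\gamma(t+\mu)$. It takes $(o,w')$ to $(w,p)$, and hence $Y$ to $Z$. So the radii agree and $z_0=gy_0$. On $\mathrm{span}(o,e_0)$ we have $g+g^{-1}=2\co\mu$, which gives
\[ \ip{y_0}{z_0}=\ip{y_0}{y_0}\co\mu=(\sigma-\rho^2)\co\mu. \]
Adding $\rho^2\,n\cdot n'$ gives (\ref{angle}). $\square$

\subsection{States of nearly maximal reaction probability}\label{secloc}

We now show that agreement of probabilities forces certain states to remain near threshold. The idea is to work at the lowest pair mass at which a given reaction probability can be reached.

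Assume (K1) and choose $t_1<t_2$ in that interval with $\lambda(t_1)<\lambda(t_2)$. Put
\[ s_*=\inf\{t:\ \lambda(t)\ge\lambda(t_2)\},\qquad \lambda_*=\lim_{t\downarrow s_*}\lambda(t),\qquad M_*=s_*+\mu. \]
Since $\lambda$ is nondecreasing, $t_1\le s_*\le t_2$, and $\lambda(t)<\lambda_*$ for all $t<s_*$. We let $Y,Z$ be the spheres of Lemma~\ref{geom} for $s=s_*$. Fix $\delta_0>0$ with $\delta_0<\lambda_*$ and $M_*+\delta_0<M_\infty$.

For $0<\delta\le\delta_0$ define a covariant projection $Q_\delta$ on $\CH_{ab}$. For $s\le s_*+\delta$ let $Q_\delta(s)$ be the spectral projection of $K(s)$ for $(\lambda_*-\delta,\infty)$, and for larger $s$ let it be zero. It vanishes for almost all $s$ below
\[ s_\delta=\inf\{t:\ \lambda(t)>\lambda_*-\delta\}, \]
and $s_\delta\to s_*$ as $\delta\to0$. By a {\em $\delta$-chain} we mean a chain of type $cab$ or $abc$ with $p=\gamma(M)$, $M\le M_*+\delta$ and $s\ge s_\delta$. Let $Z_\delta$ and $Y_\delta$ be the closures of the sets of vertices $z$ and $y$ of $\delta$-chains.

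Finally, let $\CV_\delta\subset\CH_{cab}$ consist of the vectors in the range of $1\tens Q_\delta$ with total mass at most $M_*+\delta$. It is nonzero. Indeed, $Q_\delta(s)\ne0$ for a set of $s\le s_*+\delta/2$ of positive measure, and for these $s$ all total masses in $(s+\mu,M_*+\delta)$ occur. It is invariant under bounded functions of $w$, and in particular under all $T(\xi)$.

\begin{lemma}\label{loc} (a) As $\delta\to0$, the $\delta$-chains approach uniformly the set of threshold chains of pair mass $s_*$. In particular $Z_\delta$ and $Y_\delta$ shrink to $Z$ and $Y$.

(b) Let $0<\epsilon\le\delta\le\delta_0$, and let $W:\CH_{cab}\to\CH_{abc}$ be any unitary preserving the total mass. Then every unit vector $\Psi\in\CV_\epsilon$ satisfies
\begin{equation}\label{key}
\delta\,\|(1-Q_\delta\tens1)W\Psi\|^2\le D(\Psi)+\eta(\epsilon),
\end{equation}
where $\eta(\epsilon)=\lambda(s_*+\epsilon)-\lambda_*+\epsilon$ tends to zero with $\epsilon$.
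\end{lemma}
{\bf Proof} (a) All vertices lie in a compact diamond. A limit of $\delta$-chains as $\delta\to0$ has $s\ge s_*$ and $M\le s_*+\mu$, so both are equalities by (G1).

(b) We have $\ip\Psi{(1\tens K)\Psi}\ge\lambda_*-\epsilon$. On the support of $W\Psi$ the pair mass is at most $s_*+\epsilon$. For such masses $K(s)\le\lambda(s_*+\epsilon)$, while on the kernel of $Q_\delta(s)$ we have $K(s)\le\lambda_*-\delta\le\lambda(s_*+\epsilon)-\delta$. Hence
\[ \ip{W\Psi}{(K\tens1)W\Psi}\le\lambda(s_*+\epsilon)-\delta\,\|(1-Q_\delta\tens1)W\Psi\|^2. \]
Subtracting gives (\ref{key}). $\square$

\subsection{The timelike model}

For the standard $\kappa$-Poincar\'e group we can now prove more than the failure of (\ref{spec}). The exchanges need not be Lorentz covariant or even two-body operators. It is enough that each conserves the total momentum and the momentum of the particle not being exchanged.

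\begin{proposition}\label{timelike} Let $\sigma=1$ and let $K$ satisfy (K1). There are $\delta>0$ and a nonzero closed subspace $\CV\subset\CH_{cab}$, invariant under all $T(\xi)$, with the following property. Let $A:\CH_{cab}\to\CH_{acb}$ and $B:\CH_{acb}\to\CH_{abc}$ be any unitaries commuting with functions of $(z,p)$ and of $(y,p)$ respectively. Then for $W=BA$,
\[ D(\Psi)\ge\tfrac12\delta\,\|\Psi\|^2\qquad\text{for all }\Psi\in\CV. \]
\end{proposition}
{\bf Proof} By (\ref{angle}), on $Y\times Z$ we have
\[ \ip yz-\cosh\mu\le\rho^2(1-\cosh\mu)<0. \]
By Lemma~\ref{loc}(a) we can fix $\delta$ so that the left side is still negative on $Y_\delta\times Z_\delta$. Then no $y\in Y_\delta$ and $z\in Z_\delta$ satisfy $y\step\mu z$. Choose $\epsilon\le\delta$ with $\eta(\epsilon)\le\delta/2$, and put $\CV=\CV_\epsilon$.

For a total momentum $p=h\gamma(M)$ with $h\in H$, write $Y_\delta(p)=hY_\delta$ and $Z_\delta(p)=hZ_\delta$. These are well defined since $Y_\delta,Z_\delta$ are $\Gamma$-invariant. A unit vector $\Psi\in\CV$ is supported where $z\in Z_\delta(p)$, and therefore so is $A\Psi$. Every chain of type $acb$ has $y\step\mu z$, so $A\Psi$ is supported where $y\notin Y_\delta(p)$. The same then holds for $BA\Psi$. On the other hand $(Q_\delta\tens1)W\Psi$ is supported where $y\in Y_\delta(p)$. It is thus orthogonal to $W\Psi$, and hence zero. Now (\ref{key}) gives $D(\Psi)\ge\delta-\eta(\epsilon)\ge\delta/2$. $\square$

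This includes $d=3$, where an R-matrix does exist over $\mathbb C$. The proposition shows that it has no unitary replacement in the timelike real form. This agrees with the classical situation, where the $r$-matrices compatible with 3d gravity are real for a spacelike deformation vector\cite{MS} and complex for a timelike one\cite{MO}.

\subsection{Uniqueness of the 2+1 R-matrix}

For $\sigma=-1$ and $d=3$, the equation $n\cdot n'=\cos\mu$ has two solutions $n'$ for each $n$. With the usual identification $\kappa^{-1}=4\pi G_{\rm N}$, the angle $\mu/\kappa$ is half the deficit angle of the spectator's cone. The two solutions determine the exchange operator.

\begin{proposition}\label{unique} Let $\sigma=-1$, $d=3$, and let the spins be irreducible. Suppose that exchange operators $U,V$ satisfy $W(1\tens K)=(K\tens1)W$ whenever $K$ is a bounded function of the pair mass. Then for almost every $m\in(\mu+m_a,\ \pi-m_b)$, the operator $U(m)$ is a phase times $\CR_+(m)$ or $\CR_-(m)$.
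\end{proposition}
{\bf Proof} Let $Y(t,p)$ be the set of vertices $y$ of chains of type $abc$ ending at $p$ with $s\ge t$. If $\Psi$ is supported where $s\ge t$, then by hypothesis $W\Psi$ is supported where $y\in Y(t,p)$. Hence so is $(U\tens1)\Psi$. Write $U_z$ for the operator given by $U$ on the circle of vertices $w$ between $o$ and $z$. For almost every $z$ it follows, for all rational $t$ and almost all $p$ that can follow $z$, that
\begin{equation}\label{supp}
\mathrm{supp}\,\phi\subset\{w:\ s(w,p)\ge t\}\quad\Longrightarrow\quad \mathrm{supp}\,U_z\phi\subset Y(t,p).
\end{equation}
Here $s(w,p)$ is the distance from $w$ to $p$.

Fix such a $z$, with $o\step m z$ and $m$ in the stated interval, and fix a point $w_0$ of its circle. We use a frame in which $w_0=\gamma(\mu)$. Then $z$ is off the time axis because $m>\mu+m_a$. The distance from $z$ to $\gamma(M)$ starts from zero at the light cone of $z$ and tends to $\pi-m>m_b$ as $M\to\pi$. So there is $p_0=\gamma(M_0)$ with $M_0<\pi$ and $z\step{m_b}p_0$. Thus $(o,w_0,z,p_0)$ is a threshold chain of pair mass $s_0=M_0-\mu$.

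Let $t\uparrow s_0$ and $p\to p_0$ in (\ref{supp}), keeping $s(w_0,p)>t$. The set on the left is then a neighbourhood of $w_0$. By (G1), the sets $Y(t,p)$ accumulate only on the threshold circle of Lemma~\ref{geom} for $s_0$. At most two points of that circle satisfy $y\step\mu z$. They are $zw_0^{-1}$ and $w_0^{-1}z$, which are distinct since $z$ is off the axis. Hence sections supported close enough to $w_0$ are mapped to sections supported arbitrarily close to these two points.

The spin bundles are line bundles, since $\Gamma$ is abelian. After trivialising by a $\Gamma$-eigensection, $\CR_+^{-1}U_z$ is convolution with a distribution on the circle. Also $\CR_+^{-1}\CR_-$ covers $w\mapsto z^{-1}wz$, which is rotation through $2m$ for a suitable orientation. Applying the previous paragraph to an approximate identity shows that the distribution is supported at the angles $0$ and $2m$. Its Fourier coefficients are bounded, so it contains no derivatives of delta functions. The coefficients are therefore $c_++c_-e^{-2\imath\ell m}$ for $\ell\in\mathbb Z$, and they have modulus one. For $m\ne\pi/2$ the characters $1,e^{2\imath\ell m},e^{-2\imath\ell m}$ of $\mathbb Z$ are distinct and hence linearly independent. This forces $c_+c_-=0$. $\square$

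\section{Semiclassical limit and the spacelike model}

In Sections~4.1 and~4.2 we take $\sigma=-1$ and $d\ge4$. The equation $n\cdot n'=\cos\mu$ now has solutions, so the argument of Proposition~\ref{timelike} does not apply. We instead send the spectator to infinity, which makes its angular momentum relative to $a$ large. The operator $U$ is arbitrary and need have no classical limit, but we can take weak limits of the probability distributions that it produces.

\subsection{The limiting deflection}

Write $\xi=\xi_0e_0+\vec\xi$, and let $\alpha$ be the coefficient of $e_0$ in the centre $z_0$ of $Z$.

\begin{lemma}\label{limit} Let $K$ satisfy (K1) and (K2), and let $U,V$ have the spectator property for $K$. Then there is a positive Radon measure $\nu$ on $\Sigma\times\Sigma\times\R^{1,d-1}$, with coordinates $(n,n',\xi)$, such that:
\begin{itemize}
\item[(a)] $\nu$ is $SO(d-1)$-invariant and its $(n,\xi)$-marginal is $dn\,d\xi$;
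\item[(b)] $\nu$ is invariant under $\xi\mapsto\xi+\tau(\alpha e_0+\rho n)$ for every $\tau\in\R$;
\item[(c)] $n\cdot n'=\cos\mu$ almost everywhere, and the $(n',\xi)$-marginal is at most $C_0\,dn'\,d\xi$ for some constant $C_0$;
\item[(d)] $n\wedge n'\wedge\vec\xi=0$ almost everywhere.
\end{itemize}
\end{lemma}
{\bf Proof} (i) We first pass to the rest frame. Let $\CH^0_{cab}$ be the space of sections over chains ending on the time axis, with $M$ variable, and similarly for the other orderings. Let $\mathbb H$ be the hyperboloid of velocities and $h_u$ the pure boost with velocity $u$. These boosts identify $\CH_{cab}$ with $L^2(\mathbb H)\tens\CH^0_{cab}$, and covariant operators act only on the second factor. So $\CV_\epsilon=L^2(\mathbb H)\tens\CV^0_\epsilon$, and $D$ and (\ref{key}) make sense in the rest frame. For a unit vector $f\in L^2(\mathbb H)$ we have
\[ D\big(T(\xi)(f\tens\psi)\big)=\int|f(u)|^2\,D\big(T(h_u^{-1}\xi)\psi\big)\,du. \]
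Let $\varphi\in L^1(\R^{1,d-1})$. By (\ref{spec}) and dominated convergence,
\begin{equation}\label{weak}
\lim_{r\to\infty}\int D\big(T(r\xi)\psi\big)\,\varphi(\xi)\,d\xi=0
\end{equation}
holds with $\varphi$ replaced by $\int|f(u)|^2\varphi(h_u\xi)\,du$. As $f$ concentrates at zero velocity, these functions converge to $\varphi$ in $L^1$. Since $|D(T(r\xi)\psi)|\le\|K\|\|\psi\|^2$, the limit (\ref{weak}) holds for all $\varphi\in L^1$ and all $\psi\in\CH^0_{cab}$.

(ii) Choose $\epsilon_k\downarrow0$. As $\Gamma$ is compact, $\CV^0_{\epsilon_k}$ contains a nonzero finite-dimensional $\Gamma$-invariant subspace. Let $\EE_k$ denote the average over the vectors $\psi$ of an orthonormal basis of this subspace. Define measures $\nu_{k,r}$ in the variables $(y,z,\xi)$ by
\[ \int F\,d\nu_{k,r}=\int\EE_k\ip{\Phi}{F(y,z,\xi)\,\Phi}\,d\xi,\qquad \Phi=(U\tens1)T(r\xi)\psi. \]
They are rotation invariant. Both $U\tens1$ and $T(r\xi)$ commute with functions of $z$. Hence the $(z,\xi)$-marginal is the product of $d\xi$ with a rotation invariant probability measure on $Z_{\epsilon_k}$.

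Let $\bar z=z+\ip zo\,o$ be the component of $z$ in $\R^{1,d-1}$. For fixed $(z,p)$, the function $\ip{\bar z}w=\ip zw+\ip zo\ip ow$ is constant on the sphere of vertices $w$. Replacing $\xi$ by $\xi+\tau\bar z$ therefore changes $T(r\xi)\psi$ on this sphere only by a phase. Since $U\tens1$ acts on each sphere separately, $\nu_{k,r}$ is invariant under
\begin{equation}\label{shift}
(y,z,\xi)\mapsto(y,z,\xi+\tau\bar z).
\end{equation}

(iii) Next we use conservation of angular momentum by $U$. Fix $(z,p)$ and $\xi$. Let $N=\mathrm{span}(o,z)^\perp$, and denote orthogonal projection to $N$ by a subscript. The distance from $o$ to $z$ lies in $[\mu+m_a,M_*+\delta_0]\subset(0,\pi)$, and $z$ lies in a fixed compact set. So these projections are uniformly bounded, and the metrics on the spaces $N$ are uniformly equivalent to a fixed Euclidean norm $|\cdot|$. Below, $C$ denotes constants depending only on these bounds.

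The spheres of vertices $w$ and $y$ between $o$ and $z$ are both parallel to $N$. The stabiliser of $(o,z)$ acts on sections over them with $\Lambda^2N$-valued generators
\[ L=-\imath\,w_N\wedge\nabla+(\text{spin term}),\qquad L=-\imath\,y_N\wedge\nabla+(\text{spin term}), \]
where $\nabla$ is the canonical connection and the spin terms are bounded. The operator $U_z$ given by $U$ intertwines these generators. On the second sphere $y_N\wedge L$ is bounded, because $y_N\wedge y_N=0$.

Put $B=\gamma(\mu)_N\wedge\xi_N$, a constant bivector. For a smooth section $\phi$ on the first sphere,
\[ (r^{-1}L-B)\,e^{\imath r\ip\xi w}\phi=e^{\imath r\ip\xi w}\big((w-\gamma(\mu))_N\wedge\xi_N+r^{-1}L\big)\phi. \]
We write $y_N\wedge B=y_N\wedge(B-r^{-1}L)+r^{-1}y_N\wedge L$ and move $B-r^{-1}L$ through $U_z$. This gives
\begin{equation}\label{angmom}
\limsup_{r\to\infty}\big\|(y_N\wedge B)\,U_z\,e^{\imath r\ip\xi w}\phi\big\|\le C\,|\xi|\,\big\|\,|w-\gamma(\mu)|\,\phi\,\big\|.
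\end{equation}
The operators on both sides are bounded uniformly in $r$, so (\ref{angmom}) extends by density to all $L^2$ sections. Now let
\[ \Theta(y,z,\xi)=o\wedge z\wedge\gamma(\mu)\wedge\xi\wedge y=o\wedge z\wedge B\wedge y_N. \]
By Lemma~\ref{loc}(a) there are $\beta_k\to0$ with $|w-\gamma(\mu)|\le\beta_k$ on all $\epsilon_k$-chains. We square (\ref{angmom}) and integrate over $(z,p)$ and $\xi$. The reverse Fatou lemma gives, for each $j$, a constant $C_j$ independent of $k$ such that
\begin{equation}\label{plane}
\limsup_{r\to\infty}\int_{|\xi|\le j}|\Theta|^2\,d\nu_{k,r}\le C_j\,\beta_k^2.
\end{equation}

(iv) By (\ref{weak}) and (\ref{plane}) we can choose $r_k$ so that, for $j=1,\dots,k$,
\begin{equation}\label{choice}
\int_{|\xi|\le j}\EE_kD\big(T(r_k\xi)\psi\big)\,d\xi\le\frac1k,\qquad \int_{|\xi|\le j}|\Theta|^2\,d\nu_{k,r_k}\le C_j\beta_k^2+\frac1k.
\end{equation}
The measures $\nu_{k,r_k}$ have $\xi$-marginal $d\xi$, and $y,z$ range over a compact set. So a subsequence converges on compactly supported continuous functions to a measure $\nu$. By (ii) and Lemma~\ref{loc}(a), $\nu$ is supported where $z=z_0+\rho n$, with $(n,\xi)$-marginal $dn\,d\xi$. It is invariant under rotations and under (\ref{shift}), where now $\bar z=\alpha e_0+\rho n$. Also $\Theta=0$ and $\ip yz=-\cos\mu$ on its support.

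It remains to locate $y$. Its distribution is the same in $(U\tens1)T(r_k\xi)\psi$ as in $WT(r_k\xi)\psi$. For fixed $\delta\le\delta_0$ and fixed $j$, (\ref{key}) and (\ref{choice}) give
\begin{equation}\label{inQ}
\lim_{k\to\infty}\int_{|\xi|\le j}\EE_k\big\|(1-Q_\delta\tens1)WT(r_k\xi)\psi\big\|^2\,d\xi=0.
\end{equation}
By (K2), the ranges of the $Q_\delta(s)$ lie in a finite sum of partial waves which does not depend on $s$ or on $\delta\le\delta_0$. Let $C_0$ be the dimension of this sum, and give the sphere of vertices $y$ between $o$ and $w'$ its normalised measure. For an orthonormal basis $\phi_i$ of the sum, $\sum_i|\phi_i(y)|^2$ is invariant and hence equals $C_0$. By the Cauchy--Schwarz inequality, every section $\phi$ in the sum satisfies $|\phi(y)|^2\le C_0\|\phi\|^2$.

Thus, in a state in the range of $Q_\delta\tens1$, the distribution of $y$ given $(w',p)$ is at most $C_0$ times the uniform measure on that sphere. For $\delta$-chains these spheres converge uniformly to $Y$ as $\delta\to0$. Let $F,\varphi\ge0$ be continuous, with $\varphi$ of compact support. Letting first $k\to\infty$, using (\ref{inQ}), and then $\delta\to0$, we obtain
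\[ \int F(y)\,\varphi(\xi)\,d\nu\le C_0\int F(y_0+\rho n')\,dn'\int\varphi(\xi)\,d\xi. \]
So $\nu$ is supported where $y=y_0+\rho n'$, and we may regard it as a measure in $(n,n',\xi)$. We have proved (a), (b) and the bound in (c). Lemma~\ref{geom} gives $n\cdot n'=\cos\mu$. Finally, on $Y\times Z$ we have $\Theta=\pm\rho^2\sin\mu\;o\wedge e_0\wedge n\wedge n'\wedge\vec\xi$, which gives (d). $\square$

\subsection{Focusing in dimension $d\ge4$}

By (c) and (d), the direction $n$ is turned through the angle $\mu$, either towards $\vec\xi$ or away from it. The first choice sends a cone of directions to the direction of $\vec\xi$, and the second sends another cone to the opposite direction, as in glory scattering. Property (b) will prevent the choice from being adjusted to avoid both.

\begin{lemma}\label{focus} For $d\ge4$, $0<\mu<\pi$ and $\rho>0$, no measure has the properties (a)--(d).
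\end{lemma}
{\bf Proof} Outside a null set we can write $\vec\xi=R(\cos\theta\;n+\sin\theta\;e)$, where $R>0$, $0<\theta<\pi$ and $e$ is a unit vector orthogonal to $n$. By (c) and (d),
\[ n'=\cos\mu\;n\pm\sin\mu\;e. \]
Let $q(n,\xi)$ be the conditional probability of the sign $+$. The sign is unchanged by rotations and by the shifts in (b), so $q$ is invariant almost everywhere under the group $SO(d-1)\times\R$ that they generate. As $d-1\ge3$, rotations are transitive on the orthonormal pairs $(n,e)$. The orbits of the group are therefore the level sets of $R\sin\theta$ and $\xi_0-(\alpha/\rho)R\cos\theta$. Hence, almost everywhere,
\[ q=F\circ\Lambda_\theta(R,\xi_0),\qquad \Lambda_\theta(R,\xi_0)=\big(R\sin\theta,\ \xi_0-(\alpha/\rho)R\cos\theta\big), \]
for a measurable function $F:(0,\infty)\times\R\to[0,1]$. Each $\Lambda_\theta$ is a linear bijection of this half-plane.

Let $\varphi\ge0$ be continuous with compact support in the half-plane, and put
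\[ I_+(\theta)=\int\varphi\cdot(F\circ\Lambda_\theta)\,dR\,d\xi_0,\qquad I_-(\theta)=\int\varphi\cdot(1-F\circ\Lambda_\theta)\,dR\,d\xi_0. \]
Changing variables by $\Lambda_\theta$ shows that $I_\pm$ are continuous on $(0,\pi)$.

For the sign $+$, the angle between $n'$ and $\vec\xi$ is $|\theta-\mu|$. Integrate $R^{2-d}\varphi(R,\xi_0)$ against $\nu$ over the set where the angle between $n'$ and $\vec\xi$ is less than a small $\epsilon$. By (c) the result is $O(\epsilon^{d-2})$. By (a) it is at least a positive constant times
\[ \int_{|\theta-\mu|<\epsilon}I_+(\theta)\,\sin^{d-3}\theta\;d\theta. \]
Since $d-2>1$, dividing by $\epsilon$ and letting $\epsilon\to0$ gives $I_+(\mu)=0$. As $\varphi$ is arbitrary, $F=0$ almost everywhere.

For the sign $-$, the angle between $n'$ and $-\vec\xi$ is $|\theta-(\pi-\mu)|$. The same argument gives $I_-(\pi-\mu)=0$, so $F=1$ almost everywhere. This is a contradiction. $\square$

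\subsection{Classification and consequences}

All cases have now been covered.

\begin{theorem}\label{main} Consider a bicrossproduct quantum Poincar\'e group in dimension $d\ge3$, with momentum space of curvature $\sigma$. Let $a,b,c$ be massive particles of any spins, and let $K$ be a positive covariant operator on $\CH_{ab}$ satisfying (K1) and (K2). Then exchange operators with the spectator property for $K$ exist if and only if $\sigma=0$, or $\sigma=-1$ and $d=3$. In particular, in 3+1 dimensions they exist only if momentum space is flat.
\end{theorem}
{\bf Proof} Existence is Lemma~\ref{exist}. For $\sigma=1$, apply Proposition~\ref{timelike} with $A=U\tens1$ and $B=1\tens V$ to the vectors $T(r\xi)\Psi$, where $0\ne\Psi\in\CV$. This contradicts (\ref{spec}), without using (K2). For $\sigma=-1$ and $d\ge4$, the spectator property would give by Lemma~\ref{limit} a measure excluded by Lemma~\ref{focus}. $\square$

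We finish with the consequences for S-matrices and for braidings. Let $S$ be the elastic part of a covariant two-body S-matrix, acting on $\CH_{ab}$. We call it {\em short-range} if $\|S(s)-1\|\to0$ as $s\to m_a+m_b$ and $(S-1)^*(S-1)$ satisfies (K2).

\begin{corollary}\label{corS} Let $\sigma=1$, or let $\sigma=-1$ and $d\ge4$, and let $S$ be short-range. Suppose that there are exchange operators and three-body operators $S_{cab},S_{abc}$ with $WS_{cab}=S_{abc}W$ which cluster in both orderings. By this we mean that for every $\Psi$ and almost every $\xi$, the states $\Psi_r=T(r\xi)\Psi$ satisfy
\[ (S_{cab}-1\tens S)\Psi_r\to0,\qquad (S_{abc}-S\tens1)W\Psi_r\to0 \]
in norm as $r\to\infty$. Then $S(s)=1$ for almost all $s<M_\infty-\mu$. For the timelike model this says that $S=1$.
\end{corollary}
{\bf Proof} The vectors $(S_{cab}-1)\Psi_r$ and $(S_{abc}-1)W\Psi_r$ have equal norms. The cluster conditions therefore give (\ref{spec}) for $K=(S-1)^*(S-1)$. By Theorem~\ref{main}, (K1) fails. So $\lambda$ is constant on $(m_a+m_b,M_\infty-\mu)$, and the constant is zero by the behaviour at threshold. $\square$

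If the full S-matrix is unitary, it follows that $a$ and $b$ have no inelastic reactions at these energies either.

\begin{corollary}\label{corR} In the same cases, let $m_a+m_b+\mu<M_\infty$. Then no exchange operators satisfy $W(1\tens K)=(K\tens1)W$ for all covariant $K$. In particular, the massive representations admit no unitary braiding, whether or not it comes from a universal R-matrix.
\end{corollary}
{\bf Proof} Let $K$ be the projection onto one partial wave, restricted to pair masses in a compact subinterval of $(m_a+m_b,M_\infty-\mu)$ of positive length. It satisfies (K1) and (K2), so Theorem~\ref{main} applies. A braiding would give the stated identity, by the hexagon axiom and naturality. $\square$

\end{document}
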